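\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Irregular Diophantine quadruples]{Sharper Bounds for Irregular Diophantine Quadruples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Four positive integers $a<b<c<d$ form a Diophantine quadruple if each of
their six pairwise products is one less than a square. The quadruple is
irregular if
$$d\ne a+b+c+2abc+2\sqrt{(ab+1)(ac+1)(bc+1)}.$$
He and Togb\'e showed that irregularity forces $c<10^{338}$ and
$d<10^{10^{24}}$. We lower these bounds to $c<10^{66}$ and $d<10^{10^{13}}$.
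\end{abstract}

\maketitle

\section{Introduction}

A \emph{Diophantine $m$-tuple} is a set of $m$ positive integers in which
any two distinct members have a product that is one less than a square.
The classical example is Fermat's quadruple $\{1,3,8,120\}$. To a
Diophantine triple $\{a,b,c\}$ with $a<b<c$ one attaches the integers
\begin{equation}\label{eq:dpm}
 d_\pm=d_\pm(a,b,c)=a+b+c+2abc\pm2\sqrt{(ab+1)(ac+1)(bc+1)}.
\end{equation}
Arkin, Hoggatt and Straus \cite{AHS} observed that $\{a,b,c,d_+\}$ is
always a Diophantine quadruple. Quadruples of this form are
\emph{regular}, and all others are \emph{irregular}. We call $\{a,b,c\}$
an \emph{Euler triple} when $c=a+b+2\sqrt{ab+1}$.

No irregular quadruple is known, and none is expected to exist
\cite{DujellaPetho}.

\begin{conjecture}[Regularity conjecture]\label{conj}
All Diophantine quadruples are regular.
\end{conjecture}

Baker and Davenport \cite{BakerDavenport} confirmed this for the
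extensions of $\{1,3,8\}$. For an arbitrary triple, Fujita and Miyazaki
\cite{FM} bounded the number of extensions $d>c$ by eleven, and together
with Cipu \cite{CFM} they lowered this to eight. The conjecture is
stronger than the nonexistence of quintuples, which He, Togb\'e and Ziegler
\cite{HTZ} established after the finiteness theorem of Dujella
\cite{Dujella}. Recently He and Togb\'e \cite{HT} proved that the
conjecture has at most finitely many exceptions, all with $c<10^{338}$ and
$d<10^{10^{24}}$. To our knowledge these are the only absolute bounds
available. We improve them as follows.

\begin{theorem}\label{thm:main}
Let $\{a,b,c,d\}$ be an irregular Diophantine quadruple with $a<b<c<d$.
Then
\[
 c<10^{66},\qquad d<10^{10^{13}}.
\]
If $\{a,b,c\}$ is an Euler triple, then $c<2\cdot10^{44}$.
\end{theorem}

We do not prove Conjecture~\ref{conj}. The range left by
Theorem~\ref{thm:main} is still far too large to be checked one triple at
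a time.

As in \cite{HT}, the proof compares a lower and an upper bound for an index
$m$ in the associated Pell equations. We improve both bounds.
Table~\ref{tab} shows the lower bounds and their effect. Its rows follow
the classification of triples by degree in \cite{HTZ,HT}, although our
argument only distinguishes Euler triples from the others.

\begin{table}[htbp]
\caption{The power of $c$ in the lower bound for $m$, and the resulting
upper bound for $c$.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{He and Togb\'e \cite{HT}} & \multicolumn{2}{c}{This paper}\\
\hline
Euler triples & $c^{1/5}$ & $10^{98}$ & $c^{1/4}$ & $2\cdot10^{44}$\\
Degree one & $c^{1/8}$ & $10^{162}$ & $c^{1/6}$ & $10^{66}$\\
Higher degree & $c^{1/16}$ & $10^{338}$ & $c^{1/6}$ & $10^{66}$\\
\hline
\end{tabular}
\end{table}

The lower bounds rest on the congruence method of Dujella and Peth\H{o}
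\cite{DujellaPetho}. He and Togb\'e supplement it with the Pell equation of
the pair $\{a,b\}$ for Euler triples, and with a second-order congruence
for one type of solution. We make both tools available for all triples and
both types, and we use the equation satisfied by $d_-$ to remove the
largest terms from the resulting congruences.

For the upper bound, \cite{HT} applies Matveev's theorem to three
logarithms. We instead pass to two logarithms by the geometry of numbers
and apply a theorem of Laurent \cite{Laurent}. The idea of such a reduction
comes from Bombieri \cite{Bombieri} and from Bilu and Bugeaud
\cite{BiluBugeaud}. In the relevant range it replaces a bound of about
$10^{21}$ for $m$ by one below $6\cdot10^{10}$.

Sections~\ref{sec:regular}--\ref{sec:congruences} set up the Pell equations
and derive the congruences. The lower bounds for $m$ are proved in
Sections~\ref{sec:euler} and~\ref{sec:non-euler}. Section~\ref{sec:logs}
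contains the logarithmic estimate and the proof of Theorem~\ref{thm:main}.

\section{Regular extensions}\label{sec:regular}

Fix a Diophantine triple $a<b<c$, and put
\begin{gather*}
 r=\sqrt{ab+1},\qquad s=\sqrt{ac+1},\qquad t=\sqrt{bc+1},\\
 \alpha=r+\sqrt{ab},\qquad \beta=s+\sqrt{ac},\qquad \gamma=t+\sqrt{bc}.
\end{gather*}
The positive square roots of $ad_\pm+1$, $bd_\pm+1$ and $cd_\pm+1$ are
$rs\pm at$, $rt\pm bs$ and $cr\pm st$. One has $0\le d_-<c$. Throughout we
write
\[
 e=d_-,\qquad u=\sqrt{ae+1}=rs-at,\qquad \tau=4ae+2.
\]
From \eqref{eq:dpm} we obtain
\begin{gather}
 a^2+b^2+c^2+e^2-2(ab+ac+bc+ae+be+ce)-4abce=4,\label{eq:regular}\\
 b+c=2ut+a+e.\label{eq:ut}
\end{gather}
In particular,
\begin{equation}\label{eq:modc}
 (b-a)^2\equiv2e(a+b)-e^2+4,\qquad (b-a)t\equiv et+2u\pmod c.
\end{equation}

\begin{lemma}[{\cite[Propositions~1 and~2]{HTZ}}]\label{lem:descent}
The triple is an Euler triple if and only if $e=0$. Otherwise $\{a,b,e\}$
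is a Diophantine triple and $c=d_+(a,b,e)$.
\end{lemma}

Suppose that $e>0$. Then $ae\ge3$ and $|a-e|\ge2$. Since
$d_-(a,b,e)\ge0$, the lemma gives
\begin{equation}\label{eq:csize}
 4abe+a+b+e<c\le4abe+2(a+b+e).
\end{equation}
It follows that
\begin{equation}\label{eq:gaps}
 c>13b,\qquad s<t<c/3,\qquad \alpha^2<4r^2<c.
\end{equation}
Define $\varepsilon$ by $c\varepsilon=2(a+e)(b+c)-(a-e)^2+4$. Then
\eqref{eq:regular} and \eqref{eq:gaps} yield
\begin{equation}\label{eq:eps}
 b^2+c^2=\tau bc+c\varepsilon,\qquad 0<\varepsilon<2.2(a+e).
\end{equation}
Note also that $c>4a$ for every triple, Euler or not.

\begin{lemma}[{\cite[Proposition~1]{Dujella}, \cite[Theorem~1.5]{FM}}]
\label{lem:known}
If $a<b<c<d$ is an irregular quadruple, then $d>d_+$ and $c<722b^4$.
\end{lemma}

\section{Pell equations}\label{sec:pell}

From now on $a<b<c<d$ is an irregular quadruple, and
\[
 x=\sqrt{ad+1},\qquad y=\sqrt{bd+1},\qquad z=\sqrt{cd+1}.
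\]
Each of the pairs $(x,y)$, $(x,z)$, $(y,z)$ solves an equation
\begin{equation}\label{eq:pell}
 BX^2-AY^2=B-A,
\end{equation}
with $(A,B)=(a,b)$, $(a,c)$, $(b,c)$, respectively. A single congruence
determines the class of a solution.

\begin{lemma}\label{lem:orbit}
Let $0<A<B$ and $R>0$ be integers with $AB+1=R^2$, and put
$\vartheta=R+\sqrt{AB}$. Let $(X,Y)$ and $(X',Y')$ be integer solutions of
\eqref{eq:pell} with $X,X'>0$. Then
\[
 Y\sqrt A+X\sqrt B=(Y'\sqrt A+X'\sqrt B)\vartheta^{2h}
\]
for some $h\in\mathbf Z$ if and only if $Y\equiv Y'\pmod{2B}$. In that case
$X\equiv X'\pmod{2A}$.
\end{lemma}

\begin{proof}
Multiplication by $\vartheta^{\pm1}$ sends $(X,Y)$ to
$(RX\pm AY,RY\pm BX)$ and keeps the first coordinate positive.
Multiplication by $\vartheta^2$ sends it to
\begin{equation}\label{eq:step}
 \bigl(X+2A(BX+RY),\ Y+2B(AY+RX)\bigr).
\end{equation}
So both congruences are necessary. For the converse it is enough to show
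that every $\vartheta^2$-orbit contains a solution with $|Y|<B$, since two
such solutions with congruent $Y$ coincide.

In a given $\vartheta$-orbit take $X$ minimal. Then $A|Y|\le(R-1)X$, so
\eqref{eq:pell} gives $A(B-A)\ge2(R-1)X^2$. Hence
$Y^2\le(R-1)(B-A)/(2A)<B(B-A)$. Moreover
\[
 (BX-R|Y|)(BX+R|Y|)=B(B-A)-Y^2,
\]
so $0<BX-R|Y|<B$. Thus $(X,Y)$ and one of its two neighbours both have the
required property.
\end{proof}

Write $z\sqrt a+x\sqrt c=(z_1\sqrt a+x_1\sqrt c)\beta^h$ with $(x_1,z_1)$
a fundamental solution. By \cite[Lemma~8]{Dujella} and
\cite[Theorem~1.3]{FM}, either $h$ is even and $|z_1|\in\{1,cr-st\}$, or
$h$ is odd and $(x_1,|z_1|)=(r,t)$. Consequently
\begin{equation}\label{eq:zclass}
 z\equiv\pm1\quad\text{or}\quad z\equiv cr\pm st\pmod{2c}.
\end{equation}
The next lemma adds the pair $\{a,b\}$ to \cite[Lemma~3.2]{HT}.

\begin{lemma}\label{lem:types}
There are $\lambda\in\{\pm1\}$ and positive integers $l,m,n$ such that
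\begin{equation}\label{eq:reps}
\begin{aligned}
 y\sqrt a+x\sqrt b&=(y_0\sqrt a+x_0\sqrt b)\alpha^{2l},\\
 z\sqrt a+x\sqrt c&=(z_0\sqrt a+x_0\sqrt c)\beta^{2m},\\
 z\sqrt b+y\sqrt c&=(z_0\sqrt b+y_0\sqrt c)\gamma^{2n},
\end{aligned}
\end{equation}
where one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=2.5em]
\item $e>0$ and $(x_0,y_0,z_0)=(1,1,\lambda)$.
\item $(x_0,y_0,z_0)=(rs+\lambda at,\ rt+\lambda bs,\ cr+\lambda st)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:zclass} we can choose $(x_0,y_0,z_0)$ from this list with
$z\equiv z_0\pmod{2c}$. Indeed, if $e=0$, then $cr-st=1$ and the residues
$\pm1$ are covered by (II). Lemma~\ref{lem:orbit} gives the last two
equations and $y\equiv y_0\pmod{2b}$. A further application gives the first
equation. The indices are positive because $(x_0,y_0,z_0)$ corresponds to
one of $0,d_-,d_+$, all of which are smaller than $d$.
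\end{proof}

We speak of \emph{type I} and \emph{type II} accordingly, and put
$\Delta=m-n$.

\section{Congruences and index bounds}\label{sec:congruences}

Put $\hat x=x/\sqrt a$, $\hat y=y/\sqrt b$ and $\hat z=z/\sqrt c$, so that
$\hat x>\hat y>\hat z>\sqrt d$. Define $\hat x_0,\hat y_0,\hat z_0$ in the
same way.

\begin{lemma}\label{lem:indices}
We have
\[
 1\le\Delta<n\,\frac{\log(b/a)}{\log(ac)},\qquad
 1<\frac{\beta^{2m}}{\alpha^{2l}}<4,\qquad
 4(m-1)\log\beta<\log d.
\]
In particular $2\le n<m<2n$. If $\log c>100$, then
\begin{equation}\label{eq:aDelta}
 100a\Delta<(b-a)n.
\end{equation}
\end{lemma}

\begin{proof}
Let $V_h$ and $W_h$ be the values of $z$ given by the last two equations of
\eqref{eq:reps} when $m$ and $n$ are replaced by $h$. Their second
differences are $4acV_h$ and $4bcW_h$. Also $V_0=W_0=z_0$, and
\[
 V_1=z_0+2c(az_0+sx_0),\qquad W_1=z_0+2c(bz_0+ty_0).
\]
We have $W_1>V_1>|z_0|$. This is clear if $z_0>0$. For $z_0=-1$ it follows
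from $s>a$ and $t-s=c(b-a)/(s+t)>b-a$, by \eqref{eq:gaps}. Induction gives
$W_{h+1}-W_h>V_{h+1}-V_h>0$ for $h\ge0$. Hence $V_m=W_n>V_n$ and $m>n$.

The pairwise sums of $\hat x,\hat y,\hat z$ exceed the corresponding
positive sums of $\hat x_0,\hat y_0,\hat z_0$, while the differences of the
squares are the same. Therefore the quotients
\[
 \frac{\hat x+\hat z}{\hat y+\hat z}=1+\frac{\hat x-\hat y}{\hat y+\hat z},
 \qquad
 \frac{\hat x+\hat y}{\hat x+\hat z}=1+\frac{\hat y-\hat z}{\hat x+\hat z}
\]
lie strictly between $1$ and their values at $(x_0,y_0,z_0)$. By
\eqref{eq:reps}, the first gives $\beta^m<\gamma^n$. The upper bound for
$\Delta$ follows, as $\gamma/\beta<\sqrt{b/a}$ and $\beta>\sqrt{ac}$.
Since $c>4a$, we have $\hat x_0+\hat z_0>\hat x_0/2$. The second quotient
therefore gives $1<\beta^{2m}/\alpha^{2l}<4$. Similarly
$\beta^{2m}=(\hat x+\hat z)/(\hat x_0+\hat z_0)<4x$, whence
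$\beta^{4m}<16(ad+1)<\beta^4d$. Finally, \eqref{eq:aDelta} follows from
$a\log(b/a)<b-a$.
\end{proof}

All our congruences come from one expansion.

\begin{lemma}\label{lem:expansion}
Let $p,q\in\mathbf Z$, and let $(\Phi_h)_{h\in\mathbf Z}$ be an integer
sequence with $\Phi_{h+1}-2\Phi_h+\Phi_{h-1}=2p+4q\Phi_h$. Put
$w=\Phi_1-\Phi_0-p$. Then
\[
 \Phi_h\equiv\Phi_0+wh+ph^2
 +4q\left(\Phi_0\frac{h^2-h}2+w\frac{h^3-h}6+p\frac{h^4-h^2}{12}\right)
 \pmod{16q^2}.
\]
\end{lemma}

\begin{proof}
The three fractions are integers. The bracket vanishes at $h=0,1$ and has
second difference $\Phi_0+wh+ph^2$. So the right side has the correct
initial values and satisfies the recurrence modulo $16q^2$.
\end{proof}

\begin{lemma}\label{lem:congI}
In type I there are integers $K,K'$ with
\begin{align}
 4Kc&=bn^2+\lambda tn-am^2-\lambda sm,\label{eq:I1}\\
 4K'b&=cn^2+\lambda tn-al^2-rl.\label{eq:I2}
\end{align}
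Moreover $c\mid2\lambda esm+\Omega$, where
\[
 \Omega=2aem^2+(2ae-e^2+4)n^2+4\lambda un+(a^2-1)(m^2-n^2)-12K.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:step} and \eqref{eq:reps}, the integer $(y-1)/(2b)$ is the
term $\Phi_l$, and also the term $\Phi_n$, of sequences as in
Lemma~\ref{lem:expansion} with $\Phi_0=0$ and with $(p,q,w)=(a,ab,r)$ and
$(c,bc,\lambda t)$, respectively. This gives \eqref{eq:I2}.
For $(\lambda z-1)/(2c)$ the indices are $m,n$ and the parameters are
$(a,ac,\lambda s)$ and $(b,bc,\lambda t)$. This gives \eqref{eq:I1}.
With $P=am+\lambda s$ and $Q=bn+\lambda t$, so that
$mP\equiv nQ\pmod c$, it also gives
\[
 12K\equiv(m^2-1)(P^2-s^2)-(n^2-1)(Q^2-t^2)
 \equiv Q^2-P^2-(m^2-n^2)\pmod c.
\]
This congruence occurs in the proof of \cite[Lemma~7.3]{HT}. We simplify it
using $P^2\equiv2anQ-a^2m^2+1$ and then \eqref{eq:modc}. Modulo $c$,
\begin{align*}
 Q^2-P^2&\equiv(b-a)^2n^2+2\lambda(b-a)tn+a^2(m^2-n^2)\\
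 &\equiv2enQ+(2ae-e^2+4)n^2+4\lambda un+a^2(m^2-n^2).
\end{align*}
It remains to replace $nQ$ by $mP$.
\end{proof}

In type II we put
\begin{gather*}
 M=2m(m+1)+\lambda\Delta,\qquad N=2n(n+1)-\lambda\Delta,\qquad E=M-N,\\
 i=2l+1+\lambda,\qquad j=1+\lambda(2m+1),\qquad k=1+\lambda(2n+1).
\end{gather*}
Then $j$ and $k$ are even, and
\begin{equation}\label{eq:jk}
 j-k=2\lambda\Delta,\qquad j^2-j-k=2M,\qquad k^2-j-k=2N.
\end{equation}
The first assertion below is already in \cite[Section~7.2]{HT}.

\begin{lemma}\label{lem:congII}
In type II there is an integer $K$ with
\begin{equation}\label{eq:II1}
 Kc=bN-aM+\lambda e\Delta.
\end{equation}
Moreover,
\begin{gather}
 3K\equiv a(b-a)M-E+\lambda\Delta\bigl(e(b+2a)-(b-a)^2+5\bigr)\pmod c,
 \label{eq:II2}\\
 2(cN-aM+\lambda e\Delta)\equiv(i-j)\bigl(c-e+a(i+j-1)\bigr)\pmod b.
 \label{eq:II3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\{A,B,C\}=\{a,b,c\}$ with $A<B$. In the notation of
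Lemma~\ref{lem:orbit}, let $(X_h,Y_h)$ be the image of
$(\sqrt{AC+1},\sqrt{BC+1})$ under $\vartheta^{h-1}$, and put
$D_h=D_h^{A,B}=(X_h^2-1)/A$. Then $D_0=e$ and $D_1=C$. The identity
$X_{h+1}^2+X_{h-1}^2=2R^2X_h^2+2A^2Y_h^2$ gives
\[
 D_{h+1}-2D_h+D_{h-1}=2(A+B)+4ABD_h.
\]
For $\lambda=1$ the initial solutions in \eqref{eq:reps} are the
$(X_2,Y_2)$. For $\lambda=-1$ they are $(X_0,Y_0)$ for the pair $(a,b)$ and
$(X_0,-Y_0)$ for the other two pairs. Changing the sign of $Y_0$ reverses
the sequence $D_h$. In both cases, therefore,
\[
 d=D^{a,b}_i=D^{a,c}_j=D^{b,c}_k.
\]

Modulo $b$, Lemma~\ref{lem:expansion} gives
$ai^2+(c-a-e)i\equiv ck^2+(a-c-e)k$. By \eqref{eq:jk}, this is
\eqref{eq:II3}.

Next put $g=b-a-e$. Lemma~\ref{lem:expansion} gives
$d\equiv e+P+cQ\pmod{4c^2}$, where $P=aj^2+gj$ and $Q$ is the even integer
defined by
\[
 3Q=(6ae+3)(j^2-j)+2ag(j^3-j)+a^2(j^4-j^2).
\]
Likewise $d\equiv e+P'+cQ'$, where $P',Q'$ arise by interchanging $a$ with
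$b$ and $j$ with $k$. Hence $P'-P=2Kc$ for an integer $K$ with
$2K\equiv Q-Q'\pmod{4c}$. By \eqref{eq:jk}, this proves \eqref{eq:II1}.
As $g^2\equiv4ae+4\pmod c$ by \eqref{eq:modc}, and $j$ is even,
\[
 3Q\equiv P^2+(2e-a)P-j^2-j(2be+3ae-2e^2+ab-a^2+3)\pmod{2c}.
\]
Subtract the corresponding formula for $3Q'$, replace $P'$ by $P$, and
eliminate $e^2$ by \eqref{eq:modc}. The result is
\[
 6K\equiv(j-k)\bigl(e(b+2a)-(b-a)^2+5\bigr)+a(b-a)(j^2-j-k)-(j^2-k^2)
 \pmod{2c}.
\]
Division by $2$ gives \eqref{eq:II2}.
\end{proof}

We record the sizes of these quantities. Since $1\le\Delta<n$,
\begin{equation}\label{eq:MN}
 N>2n^2+n,\qquad N+\Delta<2m^2<M<2m^2+3m,
\end{equation}
and $E=2\Delta(m+n+1+\lambda)$ satisfies $10\Delta\le E\le7\Delta n$.
If $\log c>100$, then \eqref{eq:aDelta} gives
\begin{equation}\label{eq:bNaM}
 aE<0.035(b-a)N,\qquad 0.96(b-a)N<bN-aM<bN.
\end{equation}

\section{Euler triples}\label{sec:euler}

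\begin{proposition}\label{prop:euler}
If $\{a,b,c\}$ is an Euler triple and $c\ge2\cdot10^{44}$, then $c<17m^4$.
\end{proposition}

\begin{proof}
Write $c=17T^4$ and suppose that $m\le T$. We are in type II with $e=0$,
$\log c>100$ and $T>10^{10}$. Thus $N<2T^2$ and $M<2.01T^2$.
By \eqref{eq:II1}, \eqref{eq:bNaM} and \eqref{eq:modc},
\[
 0<K<N,\qquad aE\equiv(b-a)N,\qquad (b-a)^2\equiv4\pmod c.
\]
Hence $a(b-a)M\equiv a^2E+4N$ and $a^2E^2\equiv4N^2\pmod c$.
Put $W=4N-E+\lambda\Delta-3K$, so that $-E<W<4N$. Then \eqref{eq:II2} and
its product with $E$ become
\[
 a^2E+W\equiv0,\qquad 4N^2+EW\equiv0\pmod c.
\]
The first expression is positive, so $c<(a^2+4)M$. This forces
$a^2>8T^2>\sqrt c$. Lemma~\ref{lem:indices} now gives $\Delta<0.6n$, and so
$E<1.2n(2.6n+2)<2N$. Thus the second expression is positive as well, and
\[
 c\le4N^2+EW<4NM<17T^4,
\]
a contradiction.
\end{proof}

\section{Non-Euler triples}\label{sec:non-euler}

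\begin{proposition}\label{prop:non-euler}
If $\{a,b,c\}$ is not an Euler triple and $c\ge10^{66}$, then $c<17m^6$.
\end{proposition}

Throughout this section we assume, for a contradiction, that
\begin{equation}\label{eq:T}
 e>0,\qquad c=17T^6\ge10^{66},\qquad m\le T.
\end{equation}
Then $T>10^{10}$ and $\Delta<m/2\le T/2$. Since $r^2\le4ab/3$, we have
$3c/(4b)<(\beta/\alpha)^2<c/b$. Lemma~\ref{lem:indices} therefore gives
\begin{equation}\label{eq:l-lower}
 \alpha^{2(l-m)}>\frac14\left(\frac{3c}{4b}\right)^m>1.
\end{equation}
If $c<2bT^2$, then $b>8.5T^4$, so $\beta<\alpha^2$. Hence
\begin{equation}\label{eq:l-range}
 m<l<2m\qquad\text{whenever }c<2bT^2.
\end{equation}

\subsection{Type I}

\begin{lemma}\label{lem:I}
No solution of type I satisfies \eqref{eq:T}.
\end{lemma}

\begin{proof}
Put $D=bn^2-am^2$. By \eqref{eq:aDelta} we have
$a(m^2-n^2)<0.03(b-a)n^2$, so $0<m^2-n^2<D<bn^2$. If $K=0$, then
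multiplying \eqref{eq:I1} by $tn+sm$ gives, as in
\cite[Proposition~6.2]{HT},
\[
 m^2-n^2=D\bigl(c+\lambda(tn+sm)\bigr),
\]
which is impossible. As $sm<2tn$, it follows that $4c\le4|K|c<bn^2+tn$.
If $bn^2\le2c$, the right side would be less than $4c$. So $c<bn^2/2$.
With \eqref{eq:csize} and \eqref{eq:gaps} we obtain
\begin{equation}\label{eq:I-size}
 ae<T^2/8,\qquad b>34T^4,\qquad 12|K|<3n^2.
\end{equation}

Suppose first that $e>a$. Then $e\ge3$ and $u\le e$, so
\[
 |\Omega|<(4e^2+2e+7)m^2<6e^2m^2.
\]
By \eqref{eq:I-size} we have $\sqrt c>32aem$. Since
$\sqrt c<s<2\sqrt{ac}$, this gives $|\Omega|<2esm<c/8$. Thus
$0<|2\lambda esm+\Omega|<c$, contrary to Lemma~\ref{lem:congI}.

Now let $e<a$, and consider the integer
$J=\tau n^2+2\lambda un-4(K+K')$. By \eqref{eq:ut},
$t(b+c)=2ubc+2u+(a+e)t$. Combining this with \eqref{eq:eps},
\eqref{eq:I1} and \eqref{eq:I2}, we find
\[
 bJ=rl+\lambda\frac bc\,sm
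 +\left(al^2+\frac bc\,am^2-\varepsilon n^2
 -\lambda n\,\frac{2u+(a+e)t}c\right).
\]
Here $2\le n<m<l<2T$ by \eqref{eq:l-range}. Since $0<\varepsilon<4.4a$ and
$2u+(a+e)t<ac$, the bracket has absolute value less than $4al^2$.
By \eqref{eq:I-size} we have $al^2<b/68$, so $4al^2<rl/2$ and $2rl<b$.
Also $bs/c<r\sqrt{b/c}<r/3$. Hence $0<bJ<2rl<b$, which is absurd.
\end{proof}

\subsection{Type II}

Here $N+\Delta<2T^2$ and $M<2.01T^2$ by \eqref{eq:MN}. The integer $K$ is
that of \eqref{eq:II1}.

\begin{lemma}\label{lem:II-zero}
Under \eqref{eq:T}, one has $K\ne0$.
\end{lemma}

\begin{proof}
Suppose that $K=0$. By \eqref{eq:bNaM}, we have $\lambda=-1$ and
\begin{equation}\label{eq:eDelta}
 0.96(b-a)N<e\Delta=bN-aM<bN.
\end{equation}
Now $N>6n$, whereas $(a+b)\Delta<1.02(b-a)n$ by \eqref{eq:aDelta}. Hence
$e>5(a+b)$. By \eqref{eq:csize}, $c=4abe+\rho$ with $0<\rho<3e$.

Substituting $(b-a)M=bE+e\Delta$ into \eqref{eq:II2}, we find an integer
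$J$ with
\begin{equation}\label{eq:J}
 Jc=\Delta\bigl(e(a+b)-(b-a)^2+5\bigr)-(ab-1)E.
\end{equation}
We have $(b-a)^2<be/5$. Also $5\Delta<(ab-1)E<0.04be\Delta$ by
\eqref{eq:bNaM} and \eqref{eq:eDelta}. Thus $0<Jc<\Delta e(a+b)$, and
\[
 4a\le4aJ<\Delta(1+a/b).
\]
In particular $a<\Delta/2$, so $c<5abe<5ab^2N/\Delta<5b^2T^2$. It follows
that $b>1.8T^2$ and $a/b<1/T$. Returning to the last display and to
\eqref{eq:eDelta}, we get
\[
 a<0.26\Delta,\qquad N<b/0.9,\qquad \Delta^2<b/7,\qquad e>1.9bn.
\]

Rewrite \eqref{eq:J} as
\[
 (\Delta-4aJ)be=J\rho+\Delta\bigl((b-a)^2-ae\bigr)
 +\bigl((ab-1)E-5\Delta\bigr).
\]
All three terms on the right are positive, since
$ae<abN/\Delta<0.3b^2$. They are bounded above by
\[
 3Je<0.1be,\qquad \Delta b^2<0.53be,\qquad
 abE<1.82\Delta^2bn<0.14be,
\]
respectively. Hence $0<\Delta-4aJ<1$, a contradiction.
\end{proof}

Put $F=\tau b-c$ and $S=aM-\lambda e\Delta$. By \eqref{eq:eps} and
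\eqref{eq:II1},
\begin{equation}\label{eq:FS}
 F=b^2/c-\varepsilon,\qquad Kc=bN-S.
\end{equation}

\begin{lemma}\label{lem:II-exact}
Under \eqref{eq:T}, one has
\begin{equation}\label{eq:II-size}
 3T<c/b<2T^2,\qquad ae<T^2/2,\qquad \varepsilon<1.11T^2,\qquad F>3T^2.
\end{equation}
Moreover $K\ge1$, $N=K\tau$ and $S=KF$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:II-zero} and \eqref{eq:bNaM}, $c\le|K|c<bN+e\Delta$.
If $e>b$, then $b<\sqrt c/2$ and $bN<c/2$. This gives $4abe<2e\Delta$, so
$b<T$, contrary to Lemma~\ref{lem:known}. Hence $e<b$ and
$c\le|K|c<2bT^2$. It follows that $ae<T^2/2$ and $b>8.5T^4$. Using
$a+e\le ae+1$, we obtain $\varepsilon<1.11T^2$ and
\[
 |S|<(a+e)M<1.01T^4<b/8.
\]
Now \eqref{eq:FS} shows that $K\ge1$, and that $3T^2<F<b^2/c<b/13$ because
$b^2/c>4.25T^2$. In particular
\begin{equation}\label{eq:tau}
 \tau-1<c/b<\tau.
\end{equation}

Since $\tau^2-4$ is not a square, the integer $N^2-\tau NK+K^2$ is nonzero.
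By \eqref{eq:eps} and \eqref{eq:FS},
\[
 b^2(N^2-\tau NK+K^2)=K^2c\varepsilon+KS(c-F)+S^2.
\]
(A similar identity is used in \cite[Proposition~7.5]{HT}.) With
$Kc<2bT^2$ and $K<2T^2/13$, this yields
\[
 b<2T^2(K\varepsilon+|S|)+|S|/8<5(a+e)T^4.
\]
As $a+e\le(\tau+2)/4<0.3\tau$, we get $17T^6<\tau b<1.5\tau^2T^4$. Hence
$\tau>3.3T$ and $c/b>3T$.

Finally $KF<2T^2b^3/c^2<2b/9$. The right side of
$(K\tau-N)b=KF-S$ is therefore less than $b$ in absolute value, so both
sides vanish.
\end{proof}

The remaining configuration is excluded by the congruence modulo $b$.

\begin{lemma}\label{lem:II}
No solution of type II satisfies \eqref{eq:T}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:II-exact} we have $\varepsilon<0.4F$ and
$KF=S<0.3\tau M$. With \eqref{eq:tau} and \eqref{eq:MN}, this gives
\[
 c=(c/b)^2(F+\varepsilon)<0.42\,\frac{\tau^3M}K
 =0.42\,\frac{N^3M}{K^4}<\frac{11m^8}{K^4}.
\]
By \eqref{eq:T}, it follows that
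\[
 K<\sqrt m,\qquad m>10^8,\qquad \tau=N/K>m^{3/2}/2>5000m.
\]

We claim that $F>14am$. Otherwise $6ae<F\le14am$, so $e<3m$ and
$e\Delta<1.5m^2$. Then $KF=S>am^2/2$, and $F>am^{3/2}/2>14am$ after all.

Next, $i-j=2(l-\lambda m)$. By \eqref{eq:l-range}, $i-j<6m$ and
$|i+j-1|<7m$. As $3c/(4b)>2T>c^{1/6}$ and $\alpha^2<c$, inequality
\eqref{eq:l-lower} gives $l-m>m/6-1$. Since also $e<F/6$, we have
\begin{equation}\label{eq:two-factors}
 m/4<i-j<6m,\qquad F/2<F+e-a(i+j-1)<2F.
\end{equation}

Insert $c\equiv-F\pmod b$, $N=K\tau$ and $S=KF$ into \eqref{eq:II3}. We
find that $b$ divides
\[
 \Xi=(i-j)\bigl(F+e-a(i+j-1)\bigr)-2K(F+\tau F-b).
\]
By \eqref{eq:FS}, $\tau F-b=bF/c-\tau\varepsilon$. Hence
\[
 \Xi=(i-j)\bigl(F+e-a(i+j-1)\bigr)-2K(1+b/c)F+2N\varepsilon.
\]
From \eqref{eq:two-factors} we get $\Xi>(m/8-2.2\sqrt m\,)F>0$. On the
other hand $F<b/(\tau-1)$ and $b>8.5T^4$, so
\[
 \Xi<12mF+4.44T^4<0.01b+0.53b<b.
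\]
This is a contradiction.
\end{proof}

Lemmas~\ref{lem:I} and~\ref{lem:II} prove Proposition~\ref{prop:non-euler}.

\section{A two-logarithm estimate}\label{sec:logs}

Let $\mathrm h$ denote the absolute logarithmic height. We use the real
case of Laurent's theorem. Its notation is independent of that in the
preceding sections.

\begin{theorem}[Laurent {\cite[Theorem~2]{Laurent}}]\label{thm:laurent}
Let $\eta_1,\eta_2>1$ be multiplicatively independent real algebraic
numbers, let $D=[\mathbf Q(\eta_1,\eta_2):\mathbf Q]$, and let $b_1,b_2$ be
positive integers. For $\varrho>1$ and $1/3\le\mu\le1$ put
$\sigma=(1+2\mu-\mu^2)/2$ and $\lambda=\sigma\log\varrho$. Suppose that
\begin{gather*}
 a_\nu\ge\max\{1,(\varrho-1)\log\eta_\nu+2D\,\mathrm h(\eta_\nu)\}
 \quad(\nu=1,2),\qquad a_1a_2\ge\lambda^2,\\
 h\ge\max\left\{D\left(\log\Bigl(\frac{b_1}{a_2}+\frac{b_2}{a_1}\Bigr)
 +\log\lambda+1.75\right)+0.06,\ \lambda,\ \frac{D\log2}2\right\}.
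\end{gather*}
Put $H=h/\lambda+1/\sigma$ and
\begin{gather*}
 \omega=2+2\sqrt{1+\frac1{4H^2}},\qquad
 \theta=\sqrt{1+\frac1{4H^2}}+\frac1{2H},\\
 C=\frac\mu{\lambda^3\sigma}\left(\frac\omega6+\frac12
 \sqrt{\frac{\omega^2}9
 +\frac{8\lambda\omega^{5/4}\theta^{1/4}}{3\sqrt{a_1a_2H}}
 +\frac43\Bigl(\frac1{a_1}+\frac1{a_2}\Bigr)\frac{\lambda\omega}H}\right)^2,
 \qquad C'=\sqrt{\frac{C\sigma\omega\theta}{\lambda^3\mu}}.
\end{gather*}
Then
\[
 \log|b_2\log\eta_2-b_1\log\eta_1|\ge
 -C(\lambda H)^2a_1a_2-\sqrt{\omega\theta}\,\lambda H
 -\log\bigl(C'(\lambda H)^2a_1a_2\bigr).
\]
\end{theorem}

\begin{lemma}\label{lem:laurent}
Let $\eta_1,\eta_2,b_1,b_2$ be as above, with $D\le4$. Suppose that
\[
 a_\nu\ge\max\{100,\ 399\log\eta_\nu+8\,\mathrm h(\eta_\nu)\},\qquad
 a_1a_2\ge10^8,\qquad \frac{b_1}{a_2}+\frac{b_2}{a_1}\le80.
\]
Then $\log|b_2\log\eta_2-b_1\log\eta_1|>-9.9\,a_1a_2$.
\end{lemma}

\begin{proof}
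Take $\varrho=400$ and $\mu=0.6$, so that $\sigma=0.92$ and
$\lambda=5.5121\ldots$. Then $h=31.42$ is admissible, and
\[
 H=6.787\ldots,\qquad (\lambda H)^2<1400,\qquad \omega<4.006,\qquad
 \theta<1.077.
\]
As $1/a_1+1/a_2\le0.0101$, the radicand in $C$ is less than $1.831$. Hence
$C<0.00704$ and $C'<0.017$. The lower bound of the theorem thus exceeds
$-9.86a_1a_2-78-\log(24a_1a_2)>-9.9a_1a_2$.
\end{proof}

\begin{proposition}\label{prop:logd}
Let $A=\log\alpha$. Let $B$ and $G$ be the least integer multiples of
$\log\beta$ and $\log\gamma$, respectively, that are at least $25$. Then
\[
 \log d<2.06\cdot10^7ABG.
\]
\end{proposition}

\begin{proof}
The field $L=\mathbf Q(\sqrt{ab},\sqrt{ac})$ has degree four, since $ab$,
$ac$ and $bc$ are not squares. Let $\eta\mapsto\eta'$ be its automorphism
that fixes $\sqrt{ab}$ and changes the sign of $\sqrt{ac}$. Put
\[
 \xi=\frac{\hat x+\hat y}{\hat x+\hat z}
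 =\frac{x\sqrt{bc}+y\sqrt{ac}}{x\sqrt{bc}+z\sqrt{ab}}\in L,\qquad
 \Lambda=\log\xi,\qquad U=\log\xi'.
\]
Then
$\xi'=(\hat x+\hat y)/(\hat x-\hat z)
=(\hat x+\hat y)(\hat x+\hat z)/(1/a-1/c)>d$.
Also $0<\xi-1<(\hat x-\hat z)/(\hat x+\hat z)<2/\xi'$. Thus
\begin{equation}\label{eq:Lambda}
 U>\log d,\qquad 0<\Lambda<2\exp(-U).
\end{equation}
We assume that $U\ge2.06\cdot10^7ABG$ and derive a contradiction.

\smallskip
\noindent\emph{Heights.}
Let $\beta_1=\exp B$, a power of $\beta$, and let
$\kappa=c(b-a)/(b(c-a))<1$. Changing the signs of both $\sqrt{ab}$ and
$\sqrt{ac}$ inverts $\alpha$ and $\beta$ and sends $\xi$ to $\kappa/\xi$.
So $\xi$ has norm $\kappa^2\ne1$, while $\alpha$ and $\beta_1$ are units of
norm $1$ with $\alpha'=\alpha$ and $\beta_1'=1/\beta_1$. These three
numbers are therefore multiplicatively independent. For
$\eta=\alpha^p\beta_1^q\xi^w$ with $p,q,w\in\mathbf Z$, put
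\[
 \psi(\eta)=(401\log\eta,\ 8Gw,\ 2\log\eta')\in\mathbf R^3,
\]
and let $\|\eta\|$ be the sum of the absolute values of these coordinates.

The conjugates of $\eta$ are $\eta$, $\eta'$, $\kappa^w/\eta$ and
$\kappa^w/\eta'$. The denominator $x\sqrt{bc}+z\sqrt{ab}$ of $\xi$ has norm
$b^2(c-a)^2<\gamma^4$. Hence
$4\,\mathrm h(\eta)\le|\log\eta|+|\log\eta'|+4G|w|$ for $w\ge0$, and by
inversion for all $w$. Consequently
\begin{equation}\label{eq:height}
 399|\log\eta|+8\,\mathrm h(\eta)\le\|\eta\|.
\end{equation}
Moreover $\|\eta\|\ge100$ for $\eta\ne1$. Indeed, $\|\eta\|$ is at least
$8G$ if $w\ne0$, at least $4B$ if $w=0\ne q$, and at least $403A$
otherwise.

\smallskip
\noindent\emph{Reduction to two logarithms.}
Consider the following linear forms in $(p,q)$:
\[
 \phi=\frac{pA-qB}U,\qquad f_1=401(pA+qB-\phi\Lambda),\qquad f_2=-8G\phi.
\]
The determinant of $(f_1,f_2)$ has absolute value $6416ABG/U$. The region
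$|f_1|+|f_2|\le1/40$ thus has area $U/(800\cdot6416ABG)>4$. By Minkowski's
first theorem it contains an integer point $(p,q)\ne(0,0)$. Fix such a
point and put $\zeta=\alpha^p\beta_1^q$. Then
$\psi(\zeta)=(f_1,f_2,0)+\phi\,\psi(\xi)$, so for $g,h\in\mathbf Z$,
\[
 \|\zeta^g\xi^h\|\le\mathcal N(g,h):=\frac{|g|}{40}+|g\phi+h|\,\|\xi\|.
\]
Note that $2U<\|\xi\|<2.002U$.

The norm $\mathcal N$ on $\mathbf R^2$ has a unit ball of area
$80/\|\xi\|$. Let its successive minima $a_1,a_2$ be attained at
independent integer vectors $(g_1,h_1)$ and $(g_2,h_2)$. Minkowski's second
theorem gives
\begin{equation}\label{eq:a1a2}
 10^8<\|\xi\|/40\le a_1a_2\le\|\xi\|/20<0.1001U.
\end{equation}
The numbers $\eta_\nu=\zeta^{g_\nu}\xi^{h_\nu}$ are multiplicatively
independent, and after changing signs we may assume $\eta_\nu>1$. We have
$a_\nu\ge\|\eta_\nu\|\ge100$ and $|g_\nu|\le40a_\nu$. The definition of
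$\mathcal N$ also gives $|g_2h_1-g_1h_2|\,\|\xi\|/40\le a_1a_2$, so
$|g_2h_1-g_1h_2|\le2$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:two-log}
 |g_2\log\eta_1-g_1\log\eta_2|=|g_2h_1-g_1h_2|\,\Lambda<4\exp(-U).
\end{equation}

By \eqref{eq:height} and \eqref{eq:a1a2},
$8\,\mathrm h(\eta_\nu)\le a_\nu<0.002U$. Liouville's inequality
$\eta_\nu-1\ge2^{-4}\exp(-4\,\mathrm h(\eta_\nu))$ then shows that
$\log\eta_\nu>4\exp(-U)$. As $g_1,g_2$ are not both zero,
\eqref{eq:two-log} forces $g_1g_2>0$. Lemma~\ref{lem:laurent} now applies
with $b_1=|g_2|$ and $b_2=|g_1|$, and yields
\[
 U-\log4<9.9\,a_1a_2<0.991U.
\]
This is impossible, since $U>10^7$.
\end{proof}

If $\log c>50$, then $B=\log\beta$ and $G=\log\gamma$. In that case
Lemma~\ref{lem:indices} and Proposition~\ref{prop:logd} give
\begin{equation}\label{eq:m-upper}
 m<1+5.15\cdot10^6\log\alpha\log\gamma.
\end{equation}

\begin{proposition}[Euler triples]\label{prop:euler-upper}
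If $\{a,b,c\}$ is an Euler triple, then $c<2\cdot10^{44}$.
\end{proposition}

\begin{proof}
Suppose not. Since $\alpha<\gamma<2c$, Proposition~\ref{prop:euler} and
\eqref{eq:m-upper} give
\[
 (c/17)^{1/4}<1+5.15\cdot10^6(\log2c)^2.
\]
At $c=2\cdot10^{44}$ the left side exceeds $5.8\cdot10^{10}$ and the right
side is below $5.5\cdot10^{10}$. The quotient of the left side by the right
side increases from there on, a contradiction.
\end{proof}

\begin{proposition}[Non-Euler triples]\label{prop:non-euler-upper}
If $\{a,b,c\}$ is not an Euler triple, then $c<10^{66}$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:gaps} we have $\alpha<\sqrt c$ and $\gamma<c$.
Proposition~\ref{prop:non-euler} and \eqref{eq:m-upper} give
\[
 (c/17)^{1/6}<1+2.575\cdot10^6(\log c)^2.
\]
At $c=10^{66}$ the left side exceeds $6.2\cdot10^{10}$ and the right side
is below $6\cdot10^{10}$. We conclude as before.
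\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds for $c$ are Propositions~\ref{prop:euler-upper}
and~\ref{prop:non-euler-upper}. To bound $d$, we estimate the product $ABG$
in Proposition~\ref{prop:logd}.

If $c<2\cdot10^{44}$, each factor is less than
$\max\{50,\log2c\}<102.8$, so $ABG<1.09\cdot10^6$. Otherwise the triple is
not an Euler triple, and $\log c<152$. Then \eqref{eq:gaps} gives $A<76$
and $\beta\gamma<4st<4cr<2c^{3/2}$. Hence $B+G<228.7$ and
$ABG<76\cdot114.35^2<10^6$. In both cases
\[
 \log d<2.06\cdot10^7\cdot1.09\cdot10^6<10^{13}\log10.\qedhere
\]
\end{proof}

\end{document}
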